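# A short proof of the dichotomies for #CSP on graphs that forbid a clique as a minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng and Pan classified complex-weighted Boolean #CSP on several minor-closed graph classes, including every class defined by a forbidden clique. We give a shorter proof of their theorem. In the only case left open by the general and planar dichotomies, an instance is a limit of Ising models on its own underlying graph, and conversely the signatures can simulate Ising edges. One dynamic program then gives all the algorithms, and one gadget lemma supports both hardness proofs.

## 1 Introduction

This article concerns the counting constraint satisfaction problem (#CSP), with Boolean variables and complex weights, on graphs that exclude a minor. We reprove the dichotomies of Meng and Pan [13] by passing to the Ising model.

### 1.1 #PM and the Ising model on minor-closed graph classes

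Weighted counting of perfect matchings (#PM) takes polynomial time on graphs of bounded genus [10, 18] and on graphs that exclude a single-crossing minor [6]. Curticapean and Xia [7] proved it #P-hard on $K_8$-minor-free graphs. Thilikos and Wiederrecht [19] located the boundary exactly, in terms of shallow vortex grids.

The planar Ising model without external field reduces to #PM [9]. Likhosherstov, Maximov and Chertkov [12] extended the resulting algorithm, for real couplings, to $K_5$-minor-free and $K_{3,3}$-minor-free graphs.

### 1.2 #CSP on planar and minor-free graphs

On general graphs, a signature set $\mathcal F$ is easy when it lies in the affine class $\mathscr A$ or the product class $\mathscr P$ [5]. We call such a set *tractable*. On planar graphs there is one more easy class, $\widehat{\mathscr M_P}$, which comes from matchgates [3, 14]. We call $\mathcal F$ *planar-tractable* if it lies in one of the three classes. Definitions are in Section 2.

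### 1.3 The result and our approach

We first state the result for cliques. The full version is Theorem 6.

**Theorem 1** ([13]). *Let $\mathcal F$ be a finite signature set of maximum arity $r$, and let $k\ge\max(3,r)$. Under each restriction below, #CSP$(\mathcal F)$ is computable in polynomial time if the stated condition holds, and is #P-hard otherwise.*

| Forbidden minor | Unbounded degree | Maximum degree $k$ |
|---|---|---|
| $K_4$ | always | always |
| $K_5$ | planar-tractable | planar-tractable |
| $K_6$ or $K_7$ | tractable | planar-tractable |
| $K_t$, $t\ge8$ | tractable | tractable |

The proof in [13] works with Holant problems. Its two algorithms split vertices by path gadgets, defined for six forms of signature. Its hardness proofs reduce to symmetric signatures, treat five forms separately, and use planar pairings. Both parts rest on realization theorems from [14].

We use none of these tools. The proof has two parts.

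* **Algorithms.** Each constraint vertex becomes one more spin, and the graph does not change. No vertex has to be split across bags, so the usual recurrence over a tree decomposition applies.
* **Hardness.** A comparison of absolute values produces an Ising edge whose weight is neither zero nor a root of unity. After that the signatures play no role. An apex acts as an external field, and a 4-cycle acts as a crossing up to sign.

We import the general and planar dichotomies, two graph structure theorems, and basic facts about matchgates. All of these are also inputs to [13].

Several ideas come from earlier work. Lemma 8 is a version of the characterization in [14], for which we give a short proof. The dynamic program follows [6, 12, 19], and splitting along triangles appears in [6]. Removing degree bounds through a nondegenerate binary gadget is from [5], and building that gadget from two mirrored copies is from [14]. Interpolation by series connections is classical [11], as is the replacement of a field by an extra spin. Moving crossings to the boundary so that signs cancel is the idea of Curticapean and Xia [7].

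### 1.4 Organization

Section 2 collects definitions and cited results. Section 3 states the full theorem and proves a normal form. Section 4 gives the algorithms. Section 5 constructs Ising edges, which Sections 6 and 7 use for hardness. Section 8 concludes.

## 2 Preliminaries

### 2.1 Graph classes and tree decompositions

We write $\mathcal{PL}$ for the planar graphs and $\mathcal{TW}_k$ for the graphs of treewidth at most $k$. The class $\mathcal{PLA}$ of *apex graphs* consists of the graphs that can be made planar by deleting one vertex. A *single-crossing graph* has a plane drawing with at most one crossing.

The *shallow vortex grid* $S_k$ is built from the Cartesian product of a $k$-vertex path and a $4k$-vertex cycle. Number the vertices of the first copy of the cycle $1,\dots,4k$, and add the edges $\{4j-3,4j-1\}$ and $\{4j-2,4j\}$ for $1\le j\le k$. Let $\mathcal H$ be the class of all minors of these grids. Then $K_7\in\mathcal H$ and $K_8\notin\mathcal H$ [7, 19].

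(The grids $H_k$ of [13] define the same class. Indeed, $S_k\subseteq H_{2k}$, and $H_k$ is a subgraph of a ring blowup, hence in $\mathcal H$ by [19].)

Let $(T,\beta)$ be a tree decomposition of $G$. The *torso* $G_t$ is $G[\beta(t)]$ with $\beta(t)\cap\beta(d)$ made into a clique for every neighbour $d$ of $t$. The decomposition has *type $(s,a,\gamma)$* if every node $t$ with $|\beta(t)|>s$ has a set $A_t$ of at most $a$ vertices such that $G_t-A_t$ embeds in a surface of Euler genus at most $\gamma$. For fixed parameters, these sets and embeddings can be found in polynomial time by exhaustive search and [15].

**Theorem 2.** *Fix a graph $H$. There is a constant $h$ such that, given an $H$-minor-free graph, one can find in polynomial time a tree decomposition*

1. *of type $(h,0,0)$, if $H$ is a single-crossing graph [6, 8, 17];*
2. *of type $(h,h,h)$, if $H\in\mathcal H$ [19].*

### 2.2 Counting problems

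We encode the Boolean values $0,1$ as the spins $+1,-1$. A *signature* is a function $f:\{\pm1\}^n\to\mathbb C$. As usual, its values are algebraic, so all computations take place in a fixed number field. We write $\mathfrak i$ for the imaginary unit.

An instance of #CSP$(\mathcal F)$ applies signatures from $\mathcal F$ to tuples of variables. Its value is the sum, over all assignments, of the product of these constraints. Its *underlying graph* has a vertex for each variable and each constraint, and an edge for each occurrence of a variable in a constraint.

The suffix $\langle\mathcal C\rangle$ restricts the underlying graph to the class $\mathcal C$. The suffix $[\mathcal G]$ forbids the members of $\mathcal G$ as minors. In #$R_D$-CSP, each variable occurs at most $D$ times.

With $\sigma_S=\prod_{i\in S}\sigma_i$, every signature has a Fourier expansion
$$f(\sigma)=\sum_{S\subseteq[n]}\hat f(S)\,\sigma_S .$$
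Identifying sets with bit strings, $\hat f$ is the Hadamard transform of $f$ up to a scalar.

We call $f$ *pure* if it is an even or an odd function of the vector $\sigma$. Equivalently, $\hat f$ satisfies the *parity condition*: all sets in its support have sizes of the same parity. Products of pure signatures are pure.

### 2.3 The complexity of #CSP

In terms of bits $x_j$, a member of $\mathscr A$ is a scalar multiple of
$$\chi(x)\,\mathfrak i^{\sum a_jx_j+2\sum b_{jk}x_jx_k},$$
where $\chi$ is the indicator of an affine subspace over $\mathbb Z_2$ and the coefficients are integers. This class is closed under products, negation of inputs, and the Hadamard transform [2]. The class $\mathscr P$ consists of the tensor products of signatures that are each supported within two complementary inputs.

A *matchgate* is a weighted plane graph $M$ with external vertices $1,\dots,n$ in order on its outer face. Its signature is $S\mapsto\#\mathrm{PM}(M-S)$. The class $\mathscr M_P$ consists of the functions that are matchgate signatures under every ordering of their arguments. We put $\widehat{\mathscr M_P}=\{f:\hat f\in\mathscr M_P\}$.

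**Theorem 3.**

1. *[4] Let $p$ be a matchgate signature with $p(\alpha)\ne0$, and put $g(S)=p(\alpha\triangle S)/p(\alpha)$. If $|S|$ is odd, then $g(S)=0$. If $|S|$ is even, then $g(S)$ is the Pfaffian of the skew-symmetric matrix on $S$ with entries $g(\{i,j\})$ for $i<j$.*
2. *[20] A function of at most three bits that satisfies the parity condition is the signature of a matchgate of bounded size, whose weights are rational functions of its values.*
3. *[10, 18] #PM is computable in polynomial time on weighted graphs of bounded Euler genus.*

**Theorem 4** ([5]). *If $\mathcal F$ is tractable, #CSP$(\mathcal F)$ is computable in polynomial time. Otherwise #$R_3$-CSP$(\mathcal F)$ is #P-hard.*

**Theorem 5** ([3, 14]). *If $\mathcal F$ is not planar-tractable, then #$R_3$-CSP$(\mathcal F)\langle\mathcal{PL}\rangle$ is #P-hard.*

We will use the signature $1+2xy$. Its values $3$ and $-1$ have different moduli, so it is not in $\mathscr A$. It has full support and rank two, so it is not in $\mathscr P$.

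## 3 Main results

**Theorem 6** ([13]). *Let $\mathcal F$ be a finite signature set of maximum arity $r$.*

1. *For every $k$, #CSP$(\mathcal F)\langle\mathcal{TW}_k\rangle$ is computable in polynomial time, with linearly many arithmetic operations.*
2. *Let $H$ be a single-crossing graph. If $\mathcal F$ is planar-tractable, #CSP$(\mathcal F)[H]$ is computable in polynomial time. Otherwise it is #P-hard, provided $H$ is nonplanar.*
3. *#CSP$(\mathcal F)\langle\mathcal{PLA}\rangle$ is computable in polynomial time if $\mathcal F$ is tractable, and is #P-hard otherwise.*
4. *Let $\mathcal G\cap\mathcal H\ne\emptyset$ and $\mathcal G\cap\mathcal{PL}=\emptyset$. If $\mathcal F$ is planar-tractable, then for every $k$, #CSP$(\mathcal F)[\mathcal G]$ with maximum degree $k$ is computable in polynomial time. Otherwise it is #P-hard, provided $k\ge\max(3,r)$.*
5. *Let $\mathcal G\cap\mathcal H=\emptyset$ and $D\ge3$. Then #$R_D$-CSP$(\mathcal F)[\mathcal G]$ is computable in polynomial time if $\mathcal F$ is tractable, and is #P-hard otherwise.*

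**Remark 7.** The provisos in statements 2 and 4 are not written in the April 2025 version of [13], but they are needed, and they leave no case undecided. If $H$ is planar [16], or if $k\le2$, then treewidth is bounded and statement 1 applies. If $3\le k<r$, signatures of arity greater than $k$ cannot occur, and statement 4 applies to the remaining ones.

Theorem 1 follows from Theorem 6. The $K_4$-minor-free graphs have treewidth at most 2, the graph $K_5$ is single-crossing, apex graphs have no $K_6$ minor, and $K_t\in\mathcal H$ exactly when $t\le7$.

Theorem 4 gives all the algorithms for tractable $\mathcal F$. Every class for which hardness is claimed contains the planar graphs (for statement 5, see Lemma 16). So Theorem 5, whose instances have maximum degree at most $\max(3,r)$, gives hardness whenever $\mathcal F$ is not planar-tractable.

It remains to prove statement 1 and to treat $\mathcal F\subseteq\widehat{\mathscr M_P}$. For such $\mathcal F$ we need algorithms in statements 2 and 4, and hardness in statements 3 and 5 when $\mathcal F\not\subseteq\mathscr A$. Both use the following normal form.

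**Lemma 8.** *Let $f\in\widehat{\mathscr M_P}$ have arity $n$, and let $\hat f(\alpha)\neq0$. Put $g(S)=\hat f(\alpha\triangle S)/\hat f(\alpha)$ and $m_{ij}=g(\{i,j\})$, so that*
$$f(\sigma)=\hat f(\alpha)\,\sigma_\alpha\sum_{|S|\text{ even}}g(S)\,\sigma_S. \tag{1}$$
*Let $\Gamma$ be the graph on $[n]$ whose edges are the pairs with $m_{ij}\ne0$.*

* *(a) If $\Gamma$ has a triangle, say $123$, then $g(S)=\prod_{i\in S}w_i$ for all $S$ of even size. Here $w_1^2=m_{12}m_{13}/m_{23}$, and $w_j=m_{1j}/w_1$ for $j\neq1$.*
* *(b) Otherwise all edges of $\Gamma$ share a vertex, and $g(S)=0$ for $|S|>2$.*

*Proof.* Theorem 3(1) applies in every ordering of the arguments. Hence, for distinct $i,j,k,l$,
$$g(\{i,j,k,l\})=m_{ij}m_{kl}-m_{ik}m_{jl}+m_{il}m_{jk}.$$
Exchanging $j$ and $k$ and subtracting gives
$$m_{ij}m_{kl}=m_{ik}m_{jl}. \tag{2}$$

(a) We check that $m_{ij}=w_iw_j$. This holds by definition if $1\in\{i,j\}$ or $\{i,j\}=\{2,3\}$. Otherwise we may assume $j\notin\{1,2,3\}$. Then (2) gives
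$$m_{ij}m_{12}m_{13}=m_{1i}m_{2j}m_{13}=m_{1i}m_{1j}m_{23},$$
where the first equality is trivial if $i=2$. This is the required identity. Every term of the Pfaffian on $S$ is now $\pm\prod_{i\in S}w_i$. The signs sum to 1, by induction and expansion along the first row.

(b) By (2), two disjoint edges of $\Gamma$ would span a $K_4$. So the edges meet pairwise and form no triangle, which means that they share a vertex. Every Pfaffian on four or more indices then vanishes. ∎

## 4 An algorithm for #CSP on minor-free graphs

In this section we prove the remaining algorithmic statements.

**Theorem 9.** *Statement 1 of Theorem 6 holds. Moreover, if $\mathcal F\subseteq\widehat{\mathscr M_P}$, then #CSP$(\mathcal F)[H]$ is computable in polynomial time when $H$ is single-crossing, and also when $H\in\mathcal H$ and the maximum degree is bounded.*

### 4.1 Transforming into an Ising model

An *Ising model* on a graph $G$ assigns a pure binary signature $\psi_e$ to each edge. Its value is
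$$\sum_{\sigma:V(G)\to\{\pm1\}}\ \prod_{e=uv}\psi_e(\sigma_u,\sigma_v).$$
Parallel edges can be merged by multiplying their signatures.

**Lemma 10.** *Let $\mathcal F\subseteq\widehat{\mathscr M_P}$. The value of an instance of #CSP$(\mathcal F)$ with underlying graph $G$ can be computed in polynomial time from the values of $|E(G)|+1$ Ising models on $G$.*

*Proof.* We may assume that no constraint is identically zero. Apply Lemma 8 to each $f\in\mathcal F$. In case (a), put $w_i(\varepsilon)=w_i$. In case (b), with common vertex $j$, put $w_j(\varepsilon)=1/\varepsilon$ and $w_i(\varepsilon)=\varepsilon m_{ij}$ for $i\ne j$.

In both cases, for $|S|$ even, $\prod_{i\in S}w_i(\varepsilon)$ is a polynomial in $\varepsilon$ of degree at most $n$ with constant term $g(S)$. Substitute it for $g(S)$ in (1), and call the result $f_\varepsilon$. Then $f_0=f$, and for $\varepsilon\neq0$,
$$f_\varepsilon(\sigma)=\frac{\hat f(\alpha)}2\sum_{y=\pm1}\ \prod_{i=1}^n\sigma_i^{[i\in\alpha]}\bigl(1+w_i(\varepsilon)\,y\,\sigma_i\bigr).$$

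Each factor is pure in $(y,\sigma_i)$. Regard $y$ as the spin of the constraint vertex. Replacing every $f$ by $f_\varepsilon$ then gives an Ising model on $G$, up to a known constant. The value of the modified instance is a polynomial in $\varepsilon$ of degree at most $|E(G)|$. Evaluate it at $1,\dots,|E(G)|+1$ and interpolate to $0$. ∎

### 4.2 Computing on a surface

Call an embedded simple graph *facial* if it contains no $K_4$ and each of its triangles bounds a face. The face need not be a disc. Call a decomposition of type $(s,a,\gamma)$ facial if all the embedded graphs $G_t-A_t$ are facial.

**Lemma 11.** *A decomposition of type $(s,a,\gamma)$ can be converted in polynomial time into a facial one of type $(\max(s,a+3\gamma+4),\,a+3\gamma,\,\gamma)$.*

*Proof.* Consider a node $t$ with $|\beta(t)|>s$, and let $K=G_t-A_t$. While some triangle of $K$ does not separate the surface, move its vertices into $A_t$, cut the surface along it, and cap the holes. Each step lowers the Euler genus, so there are at most $\gamma$ steps. Now every triangle separates the surface.

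Suppose a triangle $C$ has vertices on both sides, forming sets $V_1$ and $V_2$. Replace $t$ by two adjacent nodes with bags $V_i\cup C\cup A_t$. Every clique of $G_t$ lies in one of these bags, so each old neighbour of $t$ can be reattached. The new nodes inherit $A_t$ and the embedding. Repeating this takes at most $|V(K)|$ splits, since the sum of $|\beta(\cdot)\setminus A_t|-3$ over the new nodes is constant and each term is positive.

At the end, every triangle has an empty side, which is a face. If the embedded graph contains a $K_4$, the four corresponding faces close up to form the whole surface. The graph then has only four vertices, and the bag has size at most $a+3\gamma+4$. ∎

**Lemma 12.** *Fix $\gamma$ and $p$. Let $K$ be a facial graph in a surface of Euler genus at most $\gamma$. Suppose we are given pure signatures on cliques of $K$, and prescribed spins at no more than $p$ vertices. Then the sum of the product of the signatures, over all remaining spins, is computable in polynomial time.*

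*Proof.* The indicator of $\sigma_v=\pm1$ is $(1\pm\sigma_v)/2$. Expanding these indicators gives at most $2^p$ sums with no prescribed spins, in which the extra factors $\sigma_v$ are pure. So assume $p=0$.

Multiply together the signatures on each clique. Draw the signature of a triangle inside its face, that of an edge on the edge, and that of a vertex next to the vertex. This embeds the underlying graph of the instance in the surface. Following the cyclic order of the edges, split each variable into a path of copies joined by the pure equality signature $(1+xy)/2$. All degrees are now at most three.

Expand every constraint in its Fourier series. A term of the expansion selects a set of edges. Summing over a variable gives 2 if an even number of its edges are selected, and 0 otherwise. Thus every vertex contributes a function of at most three edges that satisfies the parity condition. Replace each vertex by a matchgate using Theorem 3(2), and apply Theorem 3(3). ∎

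### 4.3 Computing from the leaves

*Proof of Theorem 9.* Consider an Ising model on $G$ and a rooted tree decomposition. Let $X_t$ be the intersection of $\beta(t)$ with the parent bag, and let it be empty at the root. Let $W_t$ be the union of the bags at $t$ and its descendants, minus $X_t$. All neighbours of $W_t$ lie in $W_t\cup X_t$, so
$$\Phi_t=\sum_{\sigma\text{ on }W_t}\ \prod_{e\text{ meets }W_t}\psi_e$$
is a function of the spins on $X_t$. At the root it is the value of the model. For the children $c$ of $t$, the sets $W_c$ are disjoint and pairwise nonadjacent. Hence
$$\Phi_t=\sum_{\sigma\text{ on }\beta(t)\setminus X_t}\ \ \prod_{e\subseteq\beta(t),\ e\not\subseteq X_t}\psi_e\ \ \prod_{c\text{ child of }t}\Phi_c. \tag{3}$$
When the bag has bounded size, we evaluate (3) directly.

This already proves statement 1, because (3) holds for arbitrary finite domains and edge functions. Let each constraint vertex range over the input tuples of its signature. Let the edges enforce consistency, and put the value of each signature on one of its edges. A decomposition of bounded width can be found in linear time [1].

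For the other claims, Lemma 10 reduces the problem to Ising models on $G$. Theorem 2 and Lemma 11 give a facial decomposition of a fixed type $(s,a,\gamma)$. Either $a=0$ or $G$ has bounded degree, so in both cases each $A_t$ has boundedly many neighbours in $G$. Each $X_t$ is a clique of $G_t$, so $|X_t|\le\max(s,a+3)$. Each $\Phi_t$ is pure, as one sees by reversing all spins in its definition.

Let $|\beta(t)|>s$. Call a child $c$ *special* if $W_c$ contains a neighbour of $A_t$. There are boundedly many special children, because the sets $W_c$ are disjoint. Let $Y$ consist of $X_t$, $A_t$, the neighbours of $A_t$ in $\beta(t)$, and the sets $X_c$ of the special children. Then $|Y|$ is bounded, and we enumerate the spins on $Y$.

Once these spins are fixed, the factors of (3) from edges meeting $A_t$ and from special children are constants. For any other child, $\Phi_c$ does not depend on the spins in $A_t$, so it is a pure signature on the clique $X_c\setminus A_t$. Lemma 12, applied to $G_t-A_t$, evaluates the remaining sum.

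Each value of $\Phi_t$ is a sum of at most $2^{|V(G)|}$ products of edge weights, so it has polynomial bit length. The whole computation therefore takes polynomial time. ∎

## 5 Realizing Ising edges

Throughout this section, $\mathcal F\subseteq\widehat{\mathscr M_P}$ and $\mathcal F\not\subseteq\mathscr A$.

A *gadget* is an instance with two distinguished variables $x,y$, called terminals. It *computes* the function obtained by summing over the other variables, and we ignore known nonzero scalar factors. It is *planar* if its underlying graph, together with an edge $xy$, is planar.

A *wire of strength $\lambda$* is a planar gadget computing $1+\lambda xy$ in which each terminal occurs once and every other variable occurs at most three times. Joining wires in series multiplies their strengths, since
$$\sum_{z=\pm1}(1+\lambda xz)(1+\mu zy)=2(1+\lambda\mu\,xy).$$

**Lemma 13.** *There is a wire whose strength is neither zero nor a root of unity.*

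*Proof.* Suppose that every nonzero strength is a root of unity. Take $f\in\mathcal F\setminus\mathscr A$ and a smallest set $\alpha$ with $\hat f(\alpha)\neq0$, and use the notation of Lemma 8. The graph $\Gamma$ has an edge, since otherwise $f$ would be a multiple of the affine signature $\sigma_\alpha$.

*Step 1: signs.* Suppose $\alpha\ne\emptyset$. By minimality, summing $f$ over the arguments outside $\alpha$ gives a nonzero multiple of $\sigma_\alpha$. Identify arguments in $\alpha$ in pairs and sum over them, until one or two remain. This realizes $x$ if $|\alpha|$ is odd, and $xy$ if $|\alpha|$ is even. In either case, using two copies if necessary, we have a planar *sign gadget* computing $xy$. Its terminals occur once and its other variables at most twice.

*Step 2: equality.* Take an edge $ij$ of $\Gamma$ and two copies of $f$. Let their $i$th arguments be $x$ and $y$, and let their $j$th arguments be a common variable $z$. At every other position $k$ use two fresh variables, joined by a sign gadget if $k\in\alpha$.

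Summing over the fresh variables retains, in each copy, only the Fourier terms that agree with $\alpha$ outside $\{i,j\}$. So the gadget computes
$$(xy)^{[i\in\alpha]}\sum_z(1+m_{ij}xz)(1+m_{ij}yz)=2(xy)^{[i\in\alpha]}(1+m_{ij}^2xy).$$
It is planar, because the two copies of $f$ are joined by parallel branches. Thus it is a wire of strength $m_{ij}^{2}$ or $m_{ij}^{-2}$. This strength is a root of unity by assumption, so several copies in series form a wire of strength 1, which enforces $x=y$.

With this equality wire, the bounds on occurrences can always be met. Given a planar gadget, attach new terminals by equality wires. Then split each old variable, in cyclic order, into a path of copies joined by equality wires. Our assumption therefore gives:

$(\ast)$ If a planar gadget computes $a+bxy$ with $ab\ne0$, then $|a|=|b|$.

*Step 3: small gadgets.* Substitute $x$, $y$ or a fresh variable for each argument of $f$. The monomial $\sigma_\alpha$ becomes a product of distinct variables, whose number has the parity of $|\alpha|$. Cancel it by the gadgets of Step 1, attached singly if $|\alpha|$ is odd and in pairs if $|\alpha|$ is even. The result is planar: the pairs and the edge $xy$ form a forest, apart from a possible parallel edge, and $f$ adds only one vertex.

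Put $x$ in position $i$, and put $y$ in position $j$ or in positions $j$ and $k$. By (1), we obtain planar gadgets computing
$$1+m_{ij}xy\qquad\text{and}\qquad(1+m_{jk})+(m_{ij}+m_{ik})xy. \tag{4}$$
If $m_{ij}\neq0$, then $|m_{ij}|=1$ by $(\ast)$. Two copies of the first gadget in parallel compute $(1+m_{ij}^2)+2m_{ij}xy$, so $(\ast)$ also forces $m_{ij}^2=\pm1$. Hence every $m_{ij}$ lies in $U=\{0,\pm1,\pm\mathfrak i\}$.

*Step 4: $f$ is affine.* Let $ij$ and $ik$ be distinct edges of $\Gamma$, and consider the four numbers $1,m_{ij},m_{ik},m_{jk}$. Apply $(\ast)$ to the second gadget in (4) and its permutations. However we divide the four numbers into two pairs, the two sums have equal modulus or one of them is zero. This excludes two possibilities.

* Suppose $m_{jk}=0$. Two of the other three numbers are not opposite. Their sum has modulus $\sqrt2$ or $2$, while the remaining pair has a sum of modulus 1.
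* Suppose $m_{ij}m_{ik}m_{jk}=\pm\mathfrak i$. Three of the four numbers lie on one coordinate axis, and the fourth lies on the other. Two of those three are equal, and the two sums then have moduli $2$ and $\sqrt2$.

Therefore $m_{ij}m_{ik}m_{jk}=\pm1$.

In case (a) of Lemma 8 it follows that $w_1^2=\pm1$, so every $w_i$ lies in $U$. In case (b), $\Gamma$ has just one edge $ij$, and we put $w_i=1$, $w_j=m_{ij}$ and all other weights equal to zero. In both cases,
$$g(S)=[\,|S|\text{ even}\,]\prod_{i\in S}w_i\qquad\text{with all }w_i\in U.$$
This is a product of affine functions. Hence $g$, $\hat f$ and $f$ are affine, a contradiction. ∎

For a graph $G$ with edge weights $\lambda_e$, put
$$Z(G)=\sum_\sigma\prod_{e=uv}(1+\lambda_e\sigma_u\sigma_v).$$
A *wiring* of $G$ is an instance of #CSP$(\mathcal F)$ obtained by replacing every edge with a wire. If $G$ has maximum degree three, then each variable of a wiring occurs at most three times.

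**Lemma 14.** *If all weights of $G$ lie in $\{1,2,\mathfrak i,-\mathfrak i\}$, then $Z(G)$ can be computed in polynomial time with an oracle for the values of wirings of $G$.*

*Proof.* Treat the four weights as indeterminates. Then $Z(G)$ becomes a polynomial $P$ of degree at most $|E(G)|$ in each. Take the wire of Lemma 13, with strength $\tau$. Replace each edge of the $j$th weight by $k_j$ copies of this wire in series. The resulting wiring has value $P(\tau^{k_1},\dots,\tau^{k_4})$ times a known nonzero constant. The powers of $\tau$ are distinct, so the choices $1\le k_j\le|E(G)|+1$ determine $P$ by interpolation. ∎

## 6 Hardness for bounded degree #CSP on minor-free graphs

If $\mathcal G\cap\mathcal H=\emptyset$, then no graph in $\mathcal H$ has a minor in $\mathcal G$. So the following theorem completes statement 5.

**Theorem 15.** *If $\mathcal F\subseteq\widehat{\mathscr M_P}$ and $\mathcal F\not\subseteq\mathscr A$, then #$R_3$-CSP$(\mathcal F)\langle\mathcal H\rangle$ is #P-hard.*

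### 6.1 Shallow drawings

Fix a horizontal line $L$. Call a drawing *shallow* if all vertices lie below $L$, no edges cross on or below $L$, and the part above $L$ has the following form. The edges pass through $L$ at points $p_1,\dots,p_{4m}$, from left to right. Above $L$, arcs join $p_{4j-3}$ to $p_{4j-1}$ and $p_{4j-2}$ to $p_{4j}$ for each $j$.

**Lemma 16.** *Every graph with a shallow drawing, and in particular every planar graph, belongs to $\mathcal H$.*

*Proof.* Subdivide the edges at the points $p_s$. The part on and below $L$ is a plane graph. Thicken its vertices and edges, and lay a sufficiently fine square grid over it with top row on $L$. This gives a minor model in the grid, in which the branch set of $p_s$ meets the top row in a column $q_s$, with $q_1<\dots<q_{4m}$.

Add $4m+1$ rows above the grid. Extend the branch set of $p_s$ upward, then left to column $s$, then up to the new top row. The paths are disjoint if larger $s$ use higher rows for their horizontal parts. For large $k$, the enlarged grid is a subgraph of $S_k$, whose crossing edges supply the arcs above $L$. ∎

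### 6.2 Moving the crossings

Call an edge set *even* if it gives every vertex even degree. Expanding the product in $Z(G)$ gives
$$Z(G)=2^{|V(G)|}\,\mathcal E(G),\qquad \mathcal E(G)=\sum_{A\text{ even}}\ \prod_{e\in A}\lambda_e .$$

*Proof of Theorem 15.* By Theorem 4 for $1+2xy$, computing $\mathcal E(G)$ is #P-hard on multigraphs of maximum degree three with all weights 2. Replace each edge by a path with weights $2,1,1$. This makes $G$ simple and preserves $\mathcal E(G)$.

Draw $G$ below $L$ with straight edges in general position. Thus only two edges pass through each crossing, and all vertices and crossings have distinct horizontal coordinates.

At each crossing, of edges $e$ and $e'$, erase a small neighbourhood. Lead the four loose ends up to $L$ as parallel strands in a thin vertical strip. From left to right, the strands come from the upper left, lower left, lower right and upper right ends. Reconnect $e$ and $e'$ above $L$, by joining the first strand to the third and the second to the fourth.

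The strips are disjoint. An edge passing through a strip crosses $e$ twice and $e'$ twice. Consequently, below $L$, no edge crosses itself and any two edges cross an even number of times. The number $N$ of crossings below $L$ is $O(|E(G)|^3)$.

Replace each of these $N$ crossings by a 4-cycle $abcd$, where $a,c$ receive the loose ends of one edge and $b,d$ those of the other. Give $ab,bc,cd,da$ the weights $\mathfrak i,-\mathfrak i,\mathfrak i,-\mathfrak i$. Each old edge is cut into segments, of which one keeps its weight and the others get weight 1. Call the new graph $G'$. It has maximum degree three and a shallow drawing.

Consider one 4-cycle, and let $S$ be the set of its vertices whose outside edge is selected. If $|S|$ is odd, no choice of cycle edges makes all four degrees even. Otherwise there are two complementary choices, with the following total weight.

| $S$ | Total weight |
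|---|---|
| $\emptyset$, $\{a,c\}$ or $\{b,d\}$ | $1+1=2$ |
| two adjacent vertices | $\mathfrak i-\mathfrak i=0$ |
| $\{a,b,c,d\}$ | $-1-1=-2$ |

So only those selections contribute in which each old edge is used entirely or not at all. They correspond to the even sets of $G$. Each 4-cycle contributes a factor 2, with a minus sign if both of its old edges are used. Any two edges cross an even number of times below $L$, so the signs cancel and
$$\mathcal E(G')=2^N\mathcal E(G).$$

Every wiring of $G'$ also has a shallow drawing. Draw each wire near a short piece of its edge below $L$, and prolong its two terminal edges along the rest. By Lemma 16, all these wirings are instances of #$R_3$-CSP$(\mathcal F)\langle\mathcal H\rangle$. Lemma 14 completes the reduction. ∎

## 7 Hardness for #CSP on apex graphs

The next theorem completes statement 3.

**Theorem 17.** *If $\mathcal F\subseteq\widehat{\mathscr M_P}$ and $\mathcal F\not\subseteq\mathscr A$, then #CSP$(\mathcal F)\langle\mathcal{PLA}\rangle$ is #P-hard.*

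*Proof.* The signature $1+2xy$ is in neither $\mathscr A$ nor $\mathscr P$. The signature $1+2x$ is not pure, so it is not in $\widehat{\mathscr M_P}$. By Theorem 5, #CSP$(\{1+2xy,\,1+2x\})$ is #P-hard on planar graphs.

Given a planar instance, regard its binary constraints as edges of weight 2. Discard loops, each of which contributes a factor 3. Add a vertex $a$, and replace each unary constraint on $v$ by an edge $av$ of weight 2. Call the resulting graph $G$.

The terms of $Z(G)$ with $\sigma_a=1$ sum to the value of the instance. Reversing all spins shows that the terms with $\sigma_a=-1$ have the same sum. So it suffices to compute $Z(G)$.

Deleting $a$ from any wiring of $G$ leaves a wiring of the planar graph $G-a$, with planar pieces attached at single vertices. Thus every wiring of $G$ is an apex graph, and Lemma 14 completes the reduction. ∎

Theorems 9, 15 and 17, together with the discussion in Section 3, prove Theorem 6 and hence Theorem 1.

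## 8 Conclusions and future directions

Beyond the general and planar dichotomies, the classification of Meng and Pan is a statement about the Ising model. Lemmas 10 and 14 translate between the two problems, and the graph-theoretic arguments concern only Ising models.

For unbounded degree, Theorem 6 does not cover all minor-closed classes that exclude both an apex graph and a member of $\mathcal H$. Lemma 10 holds on every graph, so an algorithm for Ising models on these classes would complete the classification. It would also be interesting to find a similar reduction for Holant problems.
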